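# Selective amplification of a single complete scar in a chaotic optical fiber

Claude

*Autonomous unpublished manuscript*

**Abstract.** This Letter shows that a gain hologram written along the shortest periodic orbit of a D-shaped fiber selects one scar mode, of any prescribed high order $p$, against all other modes. The selected mode carries asymptotically all its power on the orbit, although the gain $\varepsilon$ per transverse round trip tends to zero. We prove that such complete scarring can be achieved if and only if $\varepsilon\ln p\to\infty$.

---

In 1984 Heller observed that some modes of a chaotic billiard are unusually intense along short unstable periodic orbits [1]. These scars are imperfect: they sit on a speckle background, and semiclassical theory predicts that their weight decreases with the wavenumber $k$ [2]. Waves carried entirely by the orbit can be built by averaging a Gaussian beam over many round trips [3]. Such *scar functions* were constructed rigorously in [4], but they are only approximate modes, with an error of order $1/\ln k$ per round trip. True modes resist concentration on a hyperbolic orbit [5]. On a closed manifold, no fixed smooth gain or loss profile can confine them to a tube shrinking as a power of $k$ [6].

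Michel, Doya, Legrand and Mortessagne showed numerically that a gain spot at the self-focal point of the two-bounce orbit (2PO) of a D-shaped fiber preferentially amplifies its scars [7]. The effect was later observed experimentally [8]. From an incoherent input the spot extracts a family of scars, reported up to order 12, and isolating one order requires a selective illumination. Pump shaping provides finer control in random lasers, chaotic cavities and multimode amplifiers [9], with profiles found by numerical or adaptive optimization. To our knowledge, no earlier work proves the selection of one scar against all other modes, or determines the gain needed to remove its background.

Here we do both, by superposing two gain gratings. The first favors the stable and unstable wavefronts of the 2PO at a single wavenumber. The second sends the light escaping along the unstable wavefront back along the stable one. The logarithm of the distance to the orbit then plays the role of position in a gain-coupled distributed-feedback laser. We borrow that feedback model from Kogelnik and Shank [10], and the scar functions from [3,4]. The hologram, the reduction to this model and the sharp condition on the gain are the contributions of this Letter.

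The core is $\Omega=\{x>0,\ (x-R_c)^2+y^2<R^2\}$ with $0<R_c<R$; the fiber of [7] has $R_c=R/2$. The 2PO is the segment $y=0$, $0\le x\le\ell=R+R_c$. We choose units such that $\ell R_c=1$, which puts the self-focal point at $x=1$. Let $H=-\Delta_\perp$ with Dirichlet conditions, and let $\beta$ be the wavenumber in the core. With an unsaturated gain $\alpha(x,y)\ge0$, the paraxial signal obeys
$$2\beta\,\partial_z\psi=(-iH+\beta\alpha)\psi. \tag{1}$$
A mode is a solution $e^{Zz}v(x,y)$ with $\|v\|=1$ in $L^2(\Omega)$. Its transverse wavenumber $k$ is given by $k^2=\langle v,Hv\rangle$, and the maximal gain per transverse round trip is
$$\varepsilon=2\ell\beta\,(\sup\alpha)/k .$$
We call a sequence of modes with $k\to\infty$ a *complete scar* if, for some $0<\sigma<1/6$, its power outside the strip $|y|\le k^{-1/2+\sigma}$ tends to zero.

The scar of order $p$ has the wavenumber $\kappa$ given by $2\ell\kappa=2\pi(p+1)+\pi/2$. Put $\eta=\sqrt\kappa\,y$. Fix an even cutoff $0\le\chi\le1$ with smooth square root, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Fix a smooth $m\ge0$, compactly supported in $(0,1)\cup(1,\ell)$, with integral $1/2$ over each interval. Let $m_1=2m$ on $(0,1)$ and $m_1=0$ elsewhere. The two gratings are
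$$\begin{aligned}
a_B&=-2\ell\,m(x)\,E\cos(2\kappa x+\gamma\eta^2-\vartheta),&\quad \gamma&=\frac{x}{x^2-1},\\
a_Z&=2\ell\,m_1(x)\,E\cos\varphi,& \varphi&=\frac{\eta^2}{1-x^2}-\frac\pi4 .
\end{aligned}\tag{2}$$
Here $E=\chi(\eta/e^{T})$, while $\vartheta=0$ for $x<1$ and $\vartheta=\pi/2$ for $x>1$. Near the axis, the fringes follow conics whose foci are the self-focal point and its image in the flat wall. Given a budget $\varepsilon_p$, set
$$\alpha=\frac{\bar\alpha}{2}\Big(1+\frac{Ga_B+qa_Z}{a_0}\Big),\qquad \bar\alpha=\frac{\varepsilon_p\kappa}{2\ell\beta},\qquad T=\frac{4a_0\lambda}{\varepsilon_p}. \tag{3}$$
In this formula $\lambda=\ln\frac{\ell+1}{\ell-1}$ is the instability exponent, $q=2\pi/(3\sqrt3)$, $G$ is a large constant independent of $p$, and $a_0=2\ell(G\max m+q\max m_1)$. Thus $0\le\alpha\le\bar\alpha$.

**Theorem 1.** *There are $G,c,C>0$, depending only on $\Omega$, $\chi$ and $m$, with the following property. If $\varepsilon_p\to0$ and $\varepsilon_p\ln p\to\infty$, then for every large $p$ the profile (3) has a mode $e^{Zz}v$ such that all solutions of (1) satisfy*
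$$\Big\|e^{-Zz}\psi(z)-\frac{\int v\,\psi(0)}{\int v^2}\,v\Big\|\le Ce^{-c\bar\alpha z}\|\psi(0)\|,\qquad z\ge0. \tag{4}$$
*Its wavenumber is $\kappa+o(1)$. These modes form a complete scar, for every $0<\sigma<1/6$.*

The advantage of $v$ over every other mode is therefore a fixed fraction of the peak gain. The condition $\varepsilon_p\ln p\to\infty$ cannot be relaxed by any other design.

**Theorem 2.** *Fix $0<\sigma<1/6$. Take any sequence of bounded gain profiles, and modes of them with $k\to\infty$ and $\varepsilon\ln k\le\varepsilon_0$. The lower limit of their power outside $|y|\le k^{-1/2+\sigma}$ is at least $e^{-C(1+\varepsilon_0)}$, where $C$ depends only on $\Omega$ and $\sigma$.*

We begin with the Gaussian optics of the orbit. On $L^2(\mathbb R_\eta)$ let $D=-i\partial_\eta$, $U_x=e^{-ixD^2/2}$ and $K=(D^2-\eta^2)/2$, and let $\mathcal P$ be the parity. We use three standard facts [11].

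- Quadratic propagators act on the normalized Gaussians $\pi^{-1/4}Q^{-1/2}e^{iP\eta^2/2Q}$ by applying their ray matrix to $(Q,P)$.
- The ray matrix determines the propagator up to a phase.
- The overlap of two such Gaussians has modulus $(2/|\bar QP'-\bar PQ'|)^{1/2}$.

Let $g_t=e^{-itK}\pi^{-1/4}e^{-\eta^2/2}$, and let $h_t$ be the normalized positive multiple of $\exp(-\eta^2e^{-2t})$. Then
$$\langle g_t,g_{t'}\rangle=\langle h_t,h_{t'}\rangle=\cosh^{-1/2}(t-t').$$
For $U_xg_t$ one has $\sqrt2\,Q=(1+x)e^{t+i\pi/4}+(1-x)e^{-t-i\pi/4}$ and $P=\partial_xQ$. Hence, for $|x|\ne1$ and $t\to\pm\infty$,
$$U_xg_t=c_\pm\,e^{\pm i\eta^2/[2(1\pm x)]}\,h_{|t|+\ln|1\pm x|}+O(e^{-2|t|}). \tag{5}$$
The $c_\pm$ are phases. They equal $e^{\mp i\pi/8}$ for $|x|<1$, and $c_+=e^{-i\pi/8}$ also for $x>1$. Since $\arg Q$ increases with $x$, $c_+=ie^{-i\pi/8}$ for $x<-1$.

The design rests on the identity
$$S_x:=e^{i\vartheta}U_xe^{-i\gamma\eta^2}U_x=\begin{cases}e^{-i\tau K},&0<x<1,\\ \mathcal Pe^{-i\tau K},&x>1,\end{cases}\qquad \tau(x)=\ln\frac{1+x}{|1-x|}. \tag{6}$$
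Both sides have the ray matrix $(1-x^2)^{-1}\begin{pmatrix}1+x^2&2x\\2x&1+x^2\end{pmatrix}$, and (5) with $t\to+\infty$ fixes the phase. Each fringe of $a_B$ thus forms with the flat wall a resonator having the same stable and unstable directions as the 2PO. As $\gamma(\ell)=1/R$, the round-trip operator of the 2PO itself is
$$M_k=e^{2ik\ell}U_\ell e^{-i\eta^2/R}U_\ell=-ie^{2ik\ell}\mathcal Pe^{-i\lambda K},\qquad M_\kappa=\mathcal Pe^{-i\lambda K}.$$

Two lemmas connect this description to the exact operator $H$. In them $k\to\infty$, $\eta=\sqrt k\,y$, and $L^2(dy)$ is identified unitarily with $L^2(d\eta)$. A function $\Psi:[-\ell,\ell]\to L^2(\mathbb R)$, possibly constant, has *size* $B$, with $1\le B\le k^{1/6}$, if $\|\partial_x^j\eta^aD^b\Psi(x)\|\le C_{jab}B^{2j+a+b}$ for all $j,a,b\ge0$. Applying $U_x$ preserves this property. The associated standing wave is
$$W_k\Psi=(2\ell)^{-1/2}\big[e^{ikx}U_x\Psi(x)-e^{-ikx}U_{-x}\Psi(-x)\big].$$
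Its part in $\{0<x<\ell\}\setminus\Omega$ is $o(1)$. Integrating the terms in $e^{\pm2ikx}$ by parts gives
$$\langle W_k\Psi_1,W_k\Psi_2\rangle=\frac1{2\ell}\int_{-\ell}^{\ell}\langle\Psi_1,\Psi_2\rangle\,dx+o(1). \tag{7}$$

**Lemma 1.** *If $\Psi$ has size $B$ and $\Psi(-\ell)=M_k\Psi(\ell)$, there is $w$ in the domain of $H$, linear in $\Psi$, with*
$$\|w-W_k\Psi\|=O(B^4/k),\qquad \|(H-k^2)w+2ikW_k\Psi'\|=O(B^6).$$

*Proof.* Direct differentiation gives
$$(-\Delta_\perp-k^2)e^{ikx}U_x\Psi=-e^{ikx}\big[2ikU_x\Psi'+\partial_x^2(U_x\Psi)\big],$$
and the last term is $O(B^4)$. Multiply $W_k\Psi$ by a fixed narrow cutoff in $y$, at a cost smaller than any power of $1/k$. The result vanishes on the flat wall.

On the arc $x=\ell_y$ we have $k\ell_y=k\ell-\eta^2/2R+O(\eta^4/k)$. Expand the trace $u_\partial$ at $x=\ell$ by Taylor's formula. Its leading term cancels by the condition on $\Psi$, leaving $\|\eta^aD^bu_\partial\|=O(B^{4+a+b}/k)$. Subtract $\rho(x)u_\partial(y)e^{ik(x-\ell_y)}$, where $\rho=0$ near the flat wall and $\rho=1$ near this part of the arc. Applied to this correction, $\partial_x^2+k^2$ gives $O(B^4)$ and $\partial_y^2=-kD^2$ gives $O(B^6)$. ∎

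**Lemma 2.** *Let $\|v\|=O(1)$ and $\|(H-k^2)v\|=o(k)$. Let $B\to\infty$ with $B\le k^\sigma$, $\sigma<1/6$. There is a constant function $f$ of size $B\ln^2B$ such that*
$$\|v-W_kf\|_{|\eta|\le B}\to0,\qquad \|v-W_kf\|^2\le\|v\|^2-\|f\|^2+o(1).$$

*Proof.* Put $\Lambda=\ln B$, $X_1=\chi(D/\Lambda B)$ and $X_2=\chi(\eta/\Lambda^2B)$. Let $u(x)=X_1X_2v(x,\cdot)$ up to the abscissa $\ell'=\ell-o(1)$ where the support of $X_2$ meets the arc, and $u=0$ beyond. Since $\|X_1[D^2,X_2]\|=O(1/\Lambda)$, we have $u''+(k^2-kD^2)u=o(k)$ in $L^2$ on $(0,\ell')$, with $u(0)=0$.

On the range of $X_1$, $\sqrt{k^2-kD^2}=k-D^2/2+o(1)$. Duhamel's formula gives $u=W_kf_1+o(1)$ with $f_1$ bounded. Up to $o(1)$, $f_1$ equals
$$f=(2/\ell)^{1/2}\int_0^{\ell'}e^{-ikx}U_{-x}u\,dx,$$
which has size $\Lambda^2B$ because of the cutoffs. The operator $X_1X_2$ is within $o(1)$ of the positive contraction $X=X_2^{1/2}X_1X_2^{1/2}$, and $X^2+(1-X)^2\le1$. This proves the second statement.

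For the first, let $w_>$ be the part of $w\in H^2(\mathbb R^2)$ with wave vectors $|\xi_y|\ge\Xi$. The Cauchy–Schwarz inequality in $\xi_y$, with weight $1+(|\xi|^2-k^2)^2/k^2$, gives
$$\sup_y\|w_>(\cdot,y)\|^2\le\frac{Ck}{\Xi}\big(\|w\|^2+k^{-2}\|(\Delta_\perp+k^2)w\|^2\big). \tag{8}$$
Apply this to $v$ times a fixed interior cutoff, with $\Xi=\sqrt k\,\Lambda B$. The part removed by $X_1$ has power $O(1/\Lambda)$ in the strip. The part removed by $X_2$ lies at $|\eta|\ge\Lambda^2B$, and the short-range convolution $X_1$ brings only $o(1)$ of it into the strip. The first statement follows away from the two ends of the orbit.

It remains to see that $v$ has power at most $C\varrho+o(1)$ in any disc of radius $\varrho$; for $W_kf$ this is clear. As $\Omega$ is convex, $v\in H^2(\Omega)$ and Rellich's identity holds [12]:
$$\operatorname{Re}\langle(H-k^2)v,\,2\nabla\phi\cdot\nabla v+v\Delta\phi\rangle=2\!\int\!\phi''(\nabla v,\nabla\bar v)-\tfrac12\!\int\!|v|^2\Delta^2\phi-\oint\partial_n\phi\,|\partial_nv|^2 .$$
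Taking for $\phi$ the squared distance to an interior point gives $\oint|\partial_nv|^2=O(k^2)$. Taking $\phi=(|\vec r-\vec r_0|^2+\varrho^2)^{1/2}$ then bounds $\int|\nabla v|^2$ over $|\vec r-\vec r_0|\le2\varrho$ by $(C\varrho+o(1))k^2$. Pairing $(H-k^2)v$ with $v$ times a cutoff to this disc gives the required bound. ∎

We next construct the scar functions. From now on $p\to\infty$, so that $T\to\infty$ and $e^T=\kappa^{o(1)}$. For $F\in L^2(\mathbb R)$ define
$$IF=n\int F(t/T)g_t\,dt,\qquad I_0F=n\int F(t/T)h_t\,dt,\qquad n^{-2}=T\int\cosh^{-1/2}t\,dt .$$
Both $I^*I$ and $I_0^*I_0$ are convolution with $Tj(Tt)$, where $j$ is the probability density proportional to $\cosh^{-1/2}t$. So $I$ and $I_0$ are contractions, and $I^*I\to1$ strongly. Integration by parts gives $TKIF=I(-iF')$.

A phase-space rotation turns $K$ into the generator of dilations, which has simple spectrum on even functions. Consequently $II^*=\hat j(K)$ on even functions, where $\hat j$ is the Fourier transform of $j$ and $\hat j(0)=1$.

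Write $F_\pm(t)=F(\pm t)\mathbf 1_{t>0}$. For fixed $F$, $s>0$ and $|x|\ne1$,
$$U_xIF=\sum_\pm c_\pm e^{\pm i\eta^2/[2(1\pm x)]}I_0F_\pm+o(1),\qquad \chi(\eta/e^{sT})I_0F_\pm=I_0(\mathbf 1_{t<s}F_\pm)+o(1). \tag{9}$$
For smooth $F$ with compact support avoiding $0$ and $\pm s$, this follows from (5) and the width $e^t$ of $h_t$, since a bounded shift of $t$ translates $F$ by $O(1/T)$. The general case follows by density. The same proof applies to $e^{i\omega t}F$, uniformly in $\omega\in\mathbb R$, with modified phases $c_\pm$.

Let $\Theta=(\ln\kappa/T)^{1/2}$. The function $\Psi(x)=e^{i\lambda xK/2\ell}I[\chi(t/\Theta)F]$ satisfies $\Psi(-\ell)=M_\kappa\Psi(\ell)$. It has size $e^{3\Theta T}=\kappa^{o(1)}$, uniformly for $\|F\|\le1$. Denote by $JF$ the function $w$ given by Lemma 1, and put $A=\ell T(H-\kappa^2)/(\kappa\lambda)$. Then
$$\|J\|\le1+o(1),\qquad J^*J\to1\ \text{strongly},\qquad \|AJF-J(-iF')\|\le o(1)\|F\|+\kappa^{-1/2}\|F'\|. \tag{10}$$
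For fixed compactly supported $F$ we also have $JF=W_\kappa IF+o(1)$. By (9) and density, the power of $JF$ outside $|\eta|\le\kappa^\sigma$ tends to zero for every fixed $F$ and $\sigma>0$.

Up to a scalar factor, the solution of (1) is $e^{sL}\psi(0)$ with $s=\bar\alpha z/4a_0$, where
$$L=-iA+V,\qquad V=G(a_B-1)+qa_Z .$$
The next lemma identifies the limit of $L$ as
$$L_0=-\partial_t+V_0,\qquad (V_0F)(t)=\begin{cases}qF(-t),&|t|<1,\\-GF(t),&|t|>1.\end{cases}$$

**Lemma 3.** *If $v$ and $Av$ are bounded and $F\in L^2$ is fixed, then $\langle JF,Vv\rangle=\langle V_0F,J^*v\rangle+o(1)$.*

*Proof.* Let $f_1,f_2$ have size $\kappa^{o(1)}$. For later use allow $\delta=k-\kappa=O(\kappa^{3/4})$; the variables $\sqrt k\,y$ and $\sqrt\kappa\,y$ are then interchangeable up to $o(1)$ errors. Integrating the rapidly oscillating terms by parts and using (6), we find that $\langle W_kf_1,aW_kf_2\rangle$ equals, up to $o(1)$, $\langle f_1,\mathcal B_\delta f_2\rangle$ for $a=a_B$ and $\langle f_1,\mathcal Zf_2\rangle$ for $a=a_Z$. Here
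$$\mathcal B_\delta=\tfrac12\int m\,e^{2i\delta x}U_xEU_{-x}S_x\,dx+\text{h.c.},\qquad \mathcal Z=\int_{-1}^1m_1(|x|)\,U_{-x}E\cos\varphi\,U_x\,dx. \tag{11}$$

By density we may take $F$ smooth, with compact support avoiding $0$ and $\pm1$. Put $F_1=\mathbf 1_{|t|<1}F$ and $\check F_1(t)=F_1(-t)$. The operator $S_x$ acts on $IF$ as a translation of $F$ by $\tau/T$. So (9) gives $\mathcal B_0IF=IF_1+o(1)$.

The phase $\varphi$ is exactly the phase difference between the two terms of (9). Thus $2E\cos\varphi\,U_xIF$ equals $U_xI\check F_1+o(1)$ plus two stray beams. These have curvatures $a_\pm=\pm(3\mp x)/(1-x^2)$, and hence foci
$$x-1/a_\pm=(3x\mp1)/(3\mp x).$$
Each focus is an injective function of $x$. For $x\ne x'$, the Gaussian overlap formula therefore bounds
$$\langle U_{-x}e^{ia_\pm(x)\eta^2/2}h_t,\ U_{-x'}e^{ia_\pm(x')\eta^2/2}h_{t'}\rangle$$
by $C_{x,x'}e^{-(t+t')/2}$ when $t,t'$ are large. By dominated convergence in $(x,x')$, the integral of each stray beam in (11) tends to zero in norm. Hence $\mathcal ZIF=I\check F_1+o(1)$.

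Finally apply Lemma 2 with $k=\kappa$ and $B=3e^T$. The gratings are supported in the strip $|\eta|\le B$, and so are $JF_1$ and $J\check F_1$ up to $o(1)$. We may therefore interchange $v$ and $W_\kappa f$ in these matrix elements, and (7) concludes. ∎

We must also exclude competitors invisible to $J$: other scar orders, odd modes, and the ergodic modes of all wavenumbers.

**Lemma 4.** *Let $G$ be large enough. Suppose that $\|v\|=1$, that $(A-\omega)v$ is bounded for some real $\omega=\omega_p$, and that $\liminf\langle v,Vv\rangle\ge q/4$. Then $\omega$ is bounded, and no subsequence of $J^*v$ tends weakly to zero.*

*Proof.* The hypothesis gives $\langle v,a_Bv\rangle\ge1-C/G$ for large $p$, with $C$ independent of $G$. It also gives $\|(H-k^2)v\|=o(\kappa)$ for the real number $k^2=\kappa^2+\omega\kappa\lambda/(\ell T)$.

First suppose that $|k^2-\kappa^2|\ge\kappa^{7/4}$. We have $a_B=\operatorname{Re}(e^{2i\kappa x}a_1)$ with $|\nabla a_1|\le\kappa^{1/2+o(1)}$. Up to a uniform error $o(1)$, the spectrum of $a_B$ thus lies within $\kappa^{2/3}$ of $(\pm2\kappa,0)$. Let $w$ be $v$ times a fixed interior cutoff equal to 1 on the support of $a_B$.

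- If $k^2<\kappa^2$, then up to $o(1)$ the wave vectors of $w$ satisfy $|\xi|\le\kappa-\kappa^{3/4}/4$.
- If $k^2>\kappa^2$, they satisfy $\big||\xi|-k\big|\le\kappa^{1/2}$ up to $o(1)$. By (8), those with $|\xi_y|\ge k\kappa^{-1/3}$ contribute $o(1)$ on the support of $a_B$. Two remaining vectors with $|\xi_y-\xi_y'|\le\kappa^{2/3}$ have either $|\xi_x-\xi_x'|=O(\kappa^{2/3})$ or $|\xi_x-\xi_x'|\ge2\kappa+\kappa^{3/4}/2$.

In both cases the grating couples no pair of wave vectors. So $\langle v,a_Bv\rangle\to0$, a contradiction.

Therefore $\delta=k-\kappa=O(\kappa^{3/4})$. Take $f$ from Lemma 2 with $B=3e^T$. Since $0\le E\le1$, we have $\operatorname{Re}\langle u_1,Eu_2\rangle\le\frac14\|u_1+u_2\|^2$. With (11) this gives
$$\langle v,a_Bv\rangle\le\tfrac12\langle f,(1+b)f\rangle+o(1)\le1+o(1). \tag{12}$$
By (6), $b$ acts on even and odd functions as $b_+(K,\delta)$ and $b_-(K,\delta)$, where
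$$b_\pm(\nu,\delta)=\Big(\int_0^1\pm\int_1^\ell\Big)m(x)\cos\big(2\delta x-\nu\tau(x)\big)\,dx .$$
Because $\tau''\ne0$, these continuous functions vanish at infinity, by the van der Corput and Riemann–Lebesgue lemmas. The value 1 requires a locally constant phase, hence $\nu=\delta=0$, and $b_-(0,0)=0$. So $\sup b_-<1$, and $\sup b_+<1$ outside any neighborhood of the origin.

Write $o_G(1)$ for a quantity whose upper limit in $p$, in norm, is bounded by a function of $G$ alone that vanishes as $G\to\infty$. By (12) and Lemma 2, the following are all $o_G(1)$: $1-\|f\|$, $v-W_kf$, $\delta$, the odd part of $f$, and the part of $f$ with $|K|$ above any fixed positive number. By (7),
$$J^*W_kf=\chi(t/\Theta)\,I^*\operatorname{sinc}(\ell\delta-\lambda K/2)f+o(1),$$
so that $J^*v=\chi(t/\Theta)I^*f+o_G(1)$. The formula for $II^*$ gives $\|I^*f\|=1-o_G(1)$.

Moreover $|\langle g_{Tt},f\rangle|\le\|g_{Tt}\|_\infty\|f\|_1\le CTe^{T(1-|t|)/2}$, so $I^*f$ is negligible on $|t|>2$. Thus $F_p=\mathbf 1_{|t|<2}J^*v$ satisfies
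$$\|F_p\|=1-o_G(1),\qquad \|v-JF_p\|^2\le1-\|F_p\|^2+o(1)=o_G(1). \tag{13}$$

For large $G$ we now know that $\delta$ is bounded, so $\omega=O(T)$. Pairing $(A-\omega)v$ with $J(e^{i\omega t}\Phi)$ and using (10) gives
$$|\langle\Phi',e^{-i\omega t}J^*v\rangle|\le C\|\Phi\|+o(1)\|\Phi'\|.$$
The frequencies of $e^{-i\omega t}J^*v$ above $N$ therefore have norm at most $C/N+o(1)$, and this sequence is precompact in $L^2_{\rm loc}$. Along a subsequence, $F_p=e^{i\omega t}F+o(1)$ with a fixed $F\ne0$. If $\omega$ is bounded, this proves the lemma.

Suppose instead that $|\omega|\to\infty$. Expand $\langle JF_p,a_ZJF_p\rangle$ with the modulated form of (9). The terms that retain a chirp $e^{ia\eta^2}$, $a\ne0$, tend to zero, because $|\langle h_t,e^{ia\eta^2}h_{t'}\rangle|\le C_ae^{-(t+t')/2}$. The others have the form $\langle e^{i\omega t}\Phi_1,I_0^*I_0e^{-i\omega t}\Phi_2\rangle$ with fixed $\Phi_1,\Phi_2$. They tend to zero as well, since $I_0^*I_0$ is a Fourier multiplier bounded by 1. By (12) and (13), $\langle v,Vv\rangle\le o_G(1)$, which contradicts the hypothesis for large $G$. ∎

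We now fix such a $G$ and solve the feedback model. Let $L_0F=\zeta F$ with $F\ne0$ and $\operatorname{Re}\zeta>0$. Square integrability forces $F=0$ for $t\le-1$. On $(-1,1)$, differentiating $F'(t)+\zeta F(t)=qF(-t)$ gives $F''=(\zeta^2-q^2)F$.

Write $\zeta=q\cos\theta$ with $|\operatorname{Re}\theta|<\pi/2$. The case $\theta=0$ would give $F\propto1+t$, which is not a solution. Hence $F\propto\sin[(1+t)q\sin\theta]$, and substitution yields
$$2q\sin\theta+\theta\in\pi+2\pi\mathbb Z .$$
The imaginary part of this relation forces $\theta$ to be real. As $2q+\pi/2<3\pi$, the only roots are $\theta=\pm\pi/3$. So the only eigenvalue in the right half-plane is $\mu=q/2$, with the normalized eigenfunction
$$F_*(t)\propto\begin{cases}0,&t\le-1,\\ \sin[\pi(1+t)/3],&|t|\le1,\\ \frac{\sqrt3}{2}\,e^{-(G+\mu)(t-1)},&t\ge1.\end{cases} \tag{14}$$
The equation $(\mu-L_0)F=F_*$ has no solution. Indeed, $L_0$ is symmetric for the bilinear form $\int F_1(-t)F_2(t)\,dt$, and this form is positive at $F_1=F_2=F_*$.

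*Proof of Theorem 1.* Suppose that $\zeta_p\to\zeta$ and that $v$ and $r=(\zeta_p-L)v$ are bounded. By (10) and Lemma 3, weak limits $F$ of $J^*v$ and $r_0$ of $J^*r$ satisfy
$$(\zeta-L_0)F=r_0. \tag{15}$$
We claim that, if $\|v\|=1$, $\operatorname{Re}\zeta_p\ge\mu/2$ and $(\zeta_p-L)v\to0$, then up to a phase
$$\zeta_p\to\mu,\qquad v=JF_*+o(1). \tag{16}$$
Since $\langle v,Vv\rangle=\operatorname{Re}\zeta_p+o(1)$, Lemma 4 applies with $\omega=-\operatorname{Im}\zeta_p$. With (15), it shows that every subsequence has a further subsequence on which $\zeta_p\to\mu$ and $J^*v\rightharpoonup c_0F_*$.

Put $v'=v-c_0JF_*$. Then $Av'$ is bounded, $J^*v'\rightharpoonup0$ and $\|v'\|^2\to1-|c_0|^2$. Lemma 3 and $\langle F_*,V_0F_*\rangle=\mu$ give $\langle v',Vv'\rangle\to\mu(1-|c_0|^2)$. If $|c_0|<1$, the sequence $v'/\|v'\|$ contradicts Lemma 4. This proves (16).

The operator $L$ has compact resolvent. By (16), $(\zeta-L)^{-1}$ is therefore bounded, uniformly in large $p$, on the set $\operatorname{Re}\zeta\ge\mu/2$, $|\zeta-\mu|\ge\mu/4$. The spectral projector $\Pi$ of the excluded disc is then uniformly bounded. We show that it has rank one.

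If $\Pi=0$ along a subsequence, the maximum principle bounds $v=(\mu-L)^{-1}JF_*$. Then (15) solves $(\mu-L_0)F=F_*$, which is impossible.

If the rank exceeds one, there are orthonormal $v_1,v_2$ with $Lv_1=\zeta_1v_1$ and $Lv_2=\zeta_2v_2+c_1v_1$. Both $\zeta_i$ are eigenvalues in the disc and so tend to $\mu$, and $c_1=2\langle v_1,Vv_2\rangle$ is bounded. The same impossibility forces $c_1\to0$. Then (16) applies to both vectors, contradicting their orthogonality.

As $L$ is complex symmetric, $\Pi\psi=v\int v\psi/\int v^2$, where $v$ is the eigenvector. On $\ker\Pi$, the maximum principle extends the resolvent bound to all of $\operatorname{Re}\zeta\ge\mu/2$.

We use the quantitative Gearhart–Prüss theorem [13]: if a Hilbert-space semigroup has norm at most $e^{C_1s}$, and the resolvent of its generator is bounded by $C_2$ on $\operatorname{Re}\zeta\ge\mu/2$, then its norm is at most $Ce^{\mu s/2}$, with $C$ depending only on $C_1$, $C_2$ and $\mu$. Here $\|e^{sL}\|\le e^{s\|V\|}$, so $\|e^{sL}(1-\Pi)\|\le Ce^{\mu s/2}$. This is (4), with $c=\mu/(12a_0)$. The wavenumber and the concentration of $v$ follow from (16). ∎

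Theorem 1 covers the speckle illumination considered in [7]. Let $\psi(0)$ have independent complex Gaussian coefficients of variance $1/N$ on the first $N$ passive modes, including all those with wavenumber up to $2\kappa$. Then $\int v\,\psi(0)$ is Gaussian with variance $(1-o(1))/N$. By (4), beyond a length $C\ln N/\bar\alpha$ the normalized output is the single scar $JF_*+o(1)$, up to a phase, with probability tending to one.

We now turn to arbitrary gain profiles. Any mode of (1) satisfies
$$|(H-k^2)v|\le\frac{\varepsilon k}{2\ell}\,|v|\quad\text{pointwise}. \tag{17}$$
Scar functions obey such a bound in the mean-square sense with $\varepsilon\ln k$ bounded [4], so the proof has to use its pointwise form.

*Proof of Theorem 2.* Let $\eta=\sqrt k\,y$ and $W=W_k$. By Helly's selection theorem we may assume that $\mathcal N(s)=\lim\|v\|_{|\eta|>k^s}$ exists for $0<s<1/6$. It is nonincreasing. Put $\mathcal N(s)=1$ for $s\le0$.

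The operators $Y_\pm=\eta\pm D$ satisfy $M_k^{-1}Y_\pm M_k=-e^{\pm\lambda}Y_\pm$. If $h$ has spectral support in $|Y_+|\ge B$ or in $|Y_-|\ge B$, and $1\le B'\le B$, then
$$\int_{-\ell}^\ell\|U_xh\|^2_{|\eta|\le B'}\,dx\le C(B'/B)^{1/2}\|h\|^2. \tag{18}$$
To see this, split $h$ with $\chi(D/\Xi)$, where $\Xi=\sqrt{BB'}$. Plancherel's theorem in $x$ bounds the high-frequency contribution by $CB'\|h\|^2/\Xi$. For the other part, use $\|Y_\pm\chi(D/\Xi)U_{-x}\mathbf 1_{|\eta|\le B'}\|\le C\Xi$ and $\|Y_\pm^{-1}h\|\le\|h\|/B$.

Let $h$ have size $k^{\sigma_1+o(1)}$ and spectral support in $|Y_+|\ge k^s$. Let $d>0$ with $\sigma_1+d<1/6$. For $\rho\in C_c^\infty(-\ell,\ell)$ with $0\le\rho\le1$, put
$$\Psi_r(x)=\sum_j\rho(x-r+2\ell j)\,M_k^jh,\qquad 0\le r\le2\ell\lfloor d\ln k/\lambda\rfloor .$$
These functions satisfy the hypotheses of Lemma 1, with size $k^{\sigma_1+d+o(1)}$, and $\partial_r\Psi_r=-\partial_x\Psi_r$. By that lemma and (17),
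$$|\partial_r\langle W\Psi_r,v\rangle|\le\frac{\varepsilon}{4\ell}\int|W\Psi_r|\,|v|+O(k^{-c})$$
for some $c>0$. Take $s''<s$ and $s'<s+d$. By (18), $W\Psi_r$ is uniformly negligible in $|\eta|\le k^{s''}$ if $s''>0$. At the final value of $r$ it is negligible in $|\eta|\le k^{s'}$ if $s'>0$. Integrating in $r$ and letting $\rho\to1$ gives
$$|\langle Wh,v\rangle|\le\|h\|\Big[\mathcal N(s')+\frac{\varepsilon_0d}{2\lambda}\mathcal N(s'')\Big]+o(1). \tag{19}$$
Propagating backward gives the same bound for $Y_-$.

We first treat very thin strips, obtaining an analogue of the bounds in [6,14]. For small $s>0$, Lemma 2 with $B=k^s$ gives $f$ with $\|v-Wf\|\le\mathcal N(s)+o(1)$. In the spectral representation of $Y_+$, the operator $Y_-$ is a multiple of the derivative, so $|f|^2\le C\|f\|\|Y_-f\|\le k^{s+o(1)}$ there. Thus $h=[1-\chi(k^{2s}Y_+)]f$ equals $f+o(1)$, and it has size $k^{2s}$. Applying (19) with $d=4s$ and $s'=s$ gives $1-\mathcal N(s)\le\mathcal N(s)+2\varepsilon_0s/\lambda$. Hence $\mathcal N(0^+)\ge1/2$.

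We then carry this bound outward. Take $f$ from Lemma 2 with $B=k^\sigma$, so that $\|v-Wf\|\le\mathcal N(\sigma)+o(1)$. Put $d=\min\{(1/6-\sigma)/2,\ \lambda/(2\varepsilon_0)\}$. Let $0<s<\sigma$ be a continuity point of $\mathcal N$, and let $s'<s+d$ with $s'\le\sigma$.

Write $\chi_\pm=\chi(Y_\pm/k^s)$ and $f_\pm=(1-\chi_\pm)f$. The function $h=(1-\chi_\pm)f_\pm$ satisfies $\langle h,f\rangle=\|f_\pm\|^2$ and $\|h\|\le\|f_\pm\|$. By (7) and (19),
$$\limsup\|f_\pm\|\le\mathcal N(\sigma)+\mathcal N(s')+\tfrac14\mathcal N(s).$$
Now $f=\chi_+\chi_-f+f_++\chi_+f_-$. The first term has size $k^s$, so its standing wave is negligible outside any strip with a larger exponent. Therefore
$$\mathcal N(s)\le3\mathcal N(\sigma)+2\mathcal N(s')+\tfrac12\mathcal N(s),$$
and so $\mathcal N(s)\le10\,\mathcal N(s')$. Continuity points are dense, and at most $1+2\sigma/d$ such steps lead from an arbitrarily small $s$ to $\sigma$. We conclude that $\mathcal N(\sigma)\ge\frac12\,10^{-1-2\sigma/d}$. ∎

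In summary, a gain pattern built on the self-focal point turns a D-shaped fiber into an amplifier of one prescribed scar. Its shape is given explicitly by (14) and (16), it has asymptotically no background, and the condition $\varepsilon\ln p\to\infty$ on the gain is both sufficient and necessary. These results are asymptotic statements about the scalar, unsaturated model (1), and we have not estimated the order at which they set in. The selected mode is shaped by the gain, whereas the much weaker gain of [7] ($\varepsilon\lesssim10^{-3}$ at $p=4$) picks out passive modes together with their background. Theorem 2 shows that at high order this background cannot be removed for less. Gain saturation is a natural next question, since the scar would then burn holes in the fringes that sustain it.

---

[1] E. J. Heller, Phys. Rev. Lett. **53**, 1515 (1984).

[2] E. B. Bogomolny, Physica D **31**, 169 (1988).

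[3] G. G. de Polavieja, F. Borondo, and R. M. Benito, Phys. Rev. Lett. **73**, 1613 (1994); E. G. Vergini and D. Schneider, J. Phys. A **38**, 587 (2005).

[4] S. Eswarathasan and S. Nonnenmacher, Ann. Inst. Fourier **67**, 2307 (2017), arXiv:1507.08371.

[5] N. Burq and M. Zworski, J. Amer. Math. Soc. **17**, 443 (2004); H. Christianson, arXiv:math/0602069 and arXiv:0803.0697.

[6] G. Rivière, Ann. Inst. Fourier **64**, 1229 (2014), arXiv:1202.5123; for passive integrable systems, J. A. Toth and S. Zelditch, Ann. Henri Poincaré **4**, 343 (2003).

[7] C. Michel, V. Doya, O. Legrand, and F. Mortessagne, Phys. Rev. Lett. **99**, 224101 (2007), arXiv:0707.4569.

[8] C. Michel *et al.*, Phys. Rev. E **85**, 047201 (2012), arXiv:1204.1476; see also J. Eur. Opt. Soc. Rapid Publ. **4**, 09020 (2009).

[9] N. Bachelard *et al.*, Phys. Rev. Lett. **109**, 033903 (2012); A. Cerjan *et al.*, arXiv:1608.08985; T. Sperber *et al.*, arXiv:2008.04085.

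[10] H. Kogelnik and C. V. Shank, J. Appl. Phys. **43**, 2327 (1972).

[11] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press (1989), Ch. 4.

[12] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman (1985), Ch. 3; F. Rellich, Math. Z. **46**, 635 (1940).

[13] B. Helffer and J. Sjöstrand, *From resolvent bounds to semigroup bounds*, arXiv:1001.4171.

[14] F. Faure and S. Nonnenmacher, Commun. Math. Phys. **245**, 201 (2004).
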